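\documentclass[aps,prx,amsmath,amssymb,onecolumn,notitlepage]{revtex4-2}
\usepackage{braket}
\usepackage{bm}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Size-independent penalty coefficients for the variational quantum eigensolver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A penalty term lets the variational quantum eigensolver (VQE) search a chosen symmetry sector, provided that its coefficient is large enough.
The rigorous coefficients available for general quantum systems either contain the unknown energies or grow with the system size.
We show that a single local quantity suffices: the total strength $g$ of the interactions acting on one site.
Any coefficient above $g$ enforces the particle number, at every filling.
For spin-$1/2$ systems, any coefficient above $g/(4s^2)$ enforces total spin $s\geq1$.
Both constants are optimal, and similar formulas hold for $s<1$ and for interacting electrons.
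We then treat lattice symmetries.
For few-body qubit Hamiltonians, we prove that every momentum sector, and every sector of a space group, contains a state within $O(g)$ of the ground-state energy.
For fermions at fixed density, the same holds for momentum at fixed particle number.
These symmetries can therefore also be enforced with size-independent coefficients.
No assumption is made on the spectral gap, the range of the interactions, or the correlations in the ground state.
\end{abstract}

\maketitle

\section{Introduction}
The variational quantum eigensolver (VQE)~\cite{Peruzzo} approximates a ground state by minimizing the energy of a parametrized circuit.
In chemistry and condensed matter physics, one usually wants the lowest state with a prescribed electron number, spin, or momentum.
A general way to select it is to add a term to the cost function that penalizes the other sectors~\cite{McClean,Ryabinkin,Yen}.
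The coefficient of this term matters.
A small one selects the wrong sector, and a large one amplifies the statistical error and can slow the optimization.

Kuroiwa and Nakagawa~\cite{KN} put this method on a rigorous footing.
They expressed the threshold coefficient in terms of the spectrum and derived two sufficient values from it.
The first contains the energy that the algorithm is meant to compute.
The second is known in advance, but it is proportional to the sum of the magnitudes of all coefficients of the Hamiltonian.
In later work the coefficient has been raised in stages~\cite{Carobene} or obtained from the sector gap of a small model~\cite{Machiraju}.

More is known for classical cost functions.
Finding the optimal coefficient is NP-hard~\cite{BigM}, but repairing a configuration one bit at a time gives bounds for graph bisection~\cite{Lucas}, including a recent sharp one~\cite{Ramesh}.
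This argument does not carry over directly to quantum systems, where flipping a given qubit generally produces a superposition of sectors.
For momentum, the standard tool is the single-mode bound~\cite{Feynman,Horsch}.
It requires a local operator with appreciable weight in the target sector, and this weight is usually assumed~\cite{Haegeman} or deduced from an order parameter (see, e.g., Ref.~\cite{Xie}).

In this work, we give coefficients that are rigorous, computable in advance, and governed by the interaction strength at a single site.
For lattice models with bounded local strength, they improve the a priori formula of Ref.~\cite{KN} by a factor proportional to the number of sites.
For particle number and for the total spin of qubits, we obtain the best possible constants.
For lattice symmetries, we prove that an operator with the required weight always exists and acts on a bounded number of sites.
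To our knowledge, the resulting bound on the lowest energy of each sector is new.

Section~\ref{sec:prelim} recalls the known formulas and defines the local strength.
Section~\ref{sec:results} states and proves our results.
Section~\ref{sec:examples} shows their optimality with solvable examples, and Sec.~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}
We review the constrained VQE in Sec.~\ref{subsec:cvqe} and describe the Hamiltonians that we consider in Sec.~\ref{subsec:local}.

\subsection{Constrained VQE}\label{subsec:cvqe}
Let $\hat C$ be an observable commuting with the Hamiltonian $\hat H$, and let $c$ be its target eigenvalue.
The cost function is
\begin{equation}\label{eq:F1}
F^{(1)}(\bm\theta)=\bra{\psi(\bm\theta)}\hat H+\mu_C(\hat C-c)^2\ket{\psi(\bm\theta)} .
\end{equation}
We call $\mu_C>0$ \emph{exact} if all ground states of the operator in Eq.~\eqref{eq:F1} lie in the target sector.
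We write $E(c)$ for the lowest energy of $\hat H$ in a sector and $E_0$ for its ground-state energy.
As shown in Ref.~\cite{KN}, the condition for exactness is
\begin{equation}\label{eq:threshold}
\mu_C(c'-c)^2>E(c)-E(c')\quad\text{for every eigenvalue }c'\neq c .
\end{equation}
It is met if $\mu_C$ exceeds either of
\begin{equation}\label{eq:KN}
\mu_C^{(\mathrm{simple})}=\frac{E(c)-E_0}{C_{\min}^2},\qquad
\mu_C^{(\mathrm{rough})}=\frac{2\sum_j|c_j|}{C_{\min}^2}.
\end{equation}
Here $C_{\min}$ is the smallest spacing between distinct eigenvalues of $\hat C$, and the $c_j$ are the Pauli coefficients of $\hat H$.

\subsection{Local interaction strength}\label{subsec:local}
We consider $n$ sites and write $\hat H=\sum_X h_X$, where the Hermitian term $h_X$ acts on the set of sites $X$.
For fermions, $h_X$ is an even polynomial in the mode operators of $X$, so that Jordan--Wigner strings do not count toward its support.
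Let $w_X$ be the difference between the largest and smallest eigenvalues of $h_X$.
The \emph{local strength} is
\begin{equation}\label{eq:g}
g=\max_i\sum_{X\ni i}w_X ,
\end{equation}
which we assume to be positive.
Any upper bound may be used in place of $g$.
One such bound is $2\max_i\sum_{j:\,i\in X_j}|c_j|$, where $X_j$ is the support of the $j$th Pauli string (or Majorana monomial).
It is computed in one pass through the list of terms, and it never exceeds $2\sum_j|c_j|$.

For internal symmetries we consider three settings.
\begin{itemize}
\item[(a)] Each site is a qubit or one fermionic mode, and $\hat H$ conserves the particle number $\hat N$. The sectors are labeled by $N$.
\item[(b)] Each site is a spin $1/2$, and $\hat H$ is $\mathrm{SU}(2)$ invariant. The sectors are labeled by the total spin $S$.
\item[(c)] Each site is an orbital with two fermionic modes, and $\hat H$ conserves $\hat N$ and is $\mathrm{SU}(2)$ invariant. The sectors are labeled by $(N,S)$.
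\end{itemize}
Setting (c) includes nonrelativistic molecular Hamiltonians.
Averaging $h_X$ over the symmetry group enlarges neither its support nor $w_X$, and it leaves $\hat H$ unchanged.
In these settings we therefore take each $h_X$ to be symmetric.

\section{Main result}\label{sec:results}
By Eq.~\eqref{eq:threshold}, we need to bound the lowest energy of the target sector by the energies of the other sectors.
We do so by moving a state between sectors with operators that act on few sites.
Section~\ref{subsec:internal} gives formulas for particle number and spin.
Sections~\ref{subsec:lattice} and \ref{subsec:fermion} treat lattice symmetries of qubits and of fermions.
Section~\ref{subsec:ext} discusses imperfect state preparation and excited states.

Throughout, $P_\lambda$ is the projector onto the sector $\lambda$, and $\mathbb E$ denotes a uniform average.

\subsection{Analysis of particle number and spin: Formulas for $\mu_N$ and $\mu_{S^2}$}\label{subsec:internal}
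We prove that any two nonempty sectors satisfy
\begin{subequations}\label{eq:lip}
\begin{align}
|E(N)-E(N')|&\leq g\,|N-N'| &&\text{in setting (a)},\label{eq:lipa}\\
|E(S)-E(S')|&\leq g\,|S-S'| &&\text{in setting (b)},\label{eq:lipb}\\
|E(N,S)-E(N',S')|&\leq g\max\{|N-N'|,\,2|S-S'|\} &&\text{in setting (c)}.\label{eq:lipc}
\end{align}
\end{subequations}
There is no restriction on the sizes of the sets $X$.

\emph{Moving to a neighboring sector.}
We average over the site at which the state is modified, as in sum rules for removal energies~\cite{Koltun}.
Let $P$ and $P'$ be two sector projectors. They commute with every $h_X$.
Given operators $O_{i\alpha}$ on site $i$, define
\[
L_{i\alpha}=P'O_{i\alpha}P,\qquad M_i=\sum_\alpha L_{i\alpha}^\dagger L_{i\alpha},\qquad M_X=\sum_{i\in X}M_i .
\]
Suppose that
\begin{equation}\label{eq:cond}
[M_X,h_X]=0\ \text{ for all }X,\qquad \sum_iM_i=\gamma P\ \text{ with }\gamma>0 .
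\end{equation}
Shift each term by a constant so that $0\leq h_X\leq w_X$.
For $i\notin X$, the operator $L_{i\alpha}$ commutes with $h_X$.
Moreover, $M_Xh_X\geq0$, because the two factors are positive semidefinite and commute.
Hence
\begin{align}
\sum_{i,\alpha}L_{i\alpha}^\dagger\hat HL_{i\alpha}-\gamma P\hat H
&=\sum_X\Big(\sum_{i\in X,\,\alpha}L_{i\alpha}^\dagger h_XL_{i\alpha}-M_Xh_X\Big)\nonumber\\
&\leq\sum_Xw_XM_X\leq g\gamma P .\label{eq:transfer}
\end{align}
For a unit vector $\ket\psi$ in the range of $P$, the operator
\begin{equation}\label{eq:rho}
\rho=\gamma^{-1}\sum_{i,\alpha}L_{i\alpha}\ket\psi\!\bra\psi L_{i\alpha}^\dagger
\end{equation}
is a density matrix in the range of $P'$.
By Eq.~\eqref{eq:transfer}, its energy exceeds that of $\ket\psi$ by at most $g$.
It remains to verify Eq.~\eqref{eq:cond} for neighboring sectors.

\emph{Setting (a).}
For $N\to N+1$, take $O_i$ to be the creation (or raising) operator.
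Then $M_X=(|X|-\hat N_X)P$, where $\hat N_X$ counts the particles in $X$.
This commutes with $h_X$, and $\gamma=n-N$.
For $N\to N-1$, the annihilation operator gives $M_X=\hat N_XP$ and $\gamma=N$.
Iterating these steps proves Eq.~\eqref{eq:lipa}.

\emph{Setting (b).}
We use two consequences of Schur--Weyl duality~\cite{Howe}.
An $\mathrm{SU}(2)$-invariant operator on $X$ is a linear combination of permutations of $X$, and each spin sector is irreducible under the joint action of $\mathrm{SU}(2)$ and all site permutations.
For $S\to S\pm1$, take $O_{i\alpha}=\sigma_i^\alpha$ with $\alpha=x,y,z$.
Since $P$ and $P'$ are permutation invariant, $M_X$ commutes with the permutations of $X$, and hence with $h_X$.
The sum $\sum_iM_i$ commutes with all rotations and permutations, so it equals $\gamma P$ by Schur's lemma.

To see that $\gamma>0$, take a singlet on sites $1,2$ and a state with spin $S$ and $S_z=S$ on the other sites.
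The operator $\sigma_1^+$ maps this to a nonzero vector of spin $S+1$.
Thus $P_{S+1}\sigma_1^+P_S\neq0$, and the adjoint covers the downward step.
This proves Eq.~\eqref{eq:lipb}.

\emph{Setting (c).}
The corresponding facts follow from skew Howe duality~\cite{Howe}.
A symmetric operator on $X$ is a linear combination of spin-independent unitary rotations of the orbitals in $X$.
Each sector $(N,S)$ is irreducible under the joint action of $\mathrm{SU}(2)$ and all orbital rotations.

Label the sectors by the integers $p=N/2+S$ and $q=N/2-S$, with $n\geq p\geq q\geq0$.
To raise $p$ or $q$ by one, take $O_{i\alpha}=a_{i\alpha}^\dagger$ with $\alpha=\uparrow,\downarrow$.
To lower it, take $a_{i\alpha}$.
A rotation of the orbitals in $X$ mixes the $L_{i\alpha}$ with $i\in X$ unitarily and so leaves $M_X$ invariant.
As before, $[M_X,h_X]=0$ and $\sum_iM_i=\gamma P$.
The determinant with up electrons in orbitals $1,\dots,p$ and down electrons in orbitals $1,\dots,q$ lies in the sector $(p,q)$.
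These determinants differ by one creation operator for neighboring sectors, so $\gamma>0$.

We can go from $(p,q)$ to $(p',q')$ through $(\max\{p,p'\},\max\{q,q'\})$, raising $p$ first and lowering it last.
This takes $|p-p'|+|q-q'|=\max\{|N-N'|,2|S-S'|\}$ steps, which proves Eq.~\eqref{eq:lipc}.

\emph{Penalty coefficients.}
Let the targets be $N_0$ and $s$, with penalty terms $\mu_N(\hat N-N_0)^2$ and $\mu_{S^2}(\hat S^2-s(s+1))^2$.
Define
\[
\kappa_0=4,\qquad \kappa_{1/2}=9,\qquad \kappa_s=4s^2\quad(s\geq1).
\]
For $S\geq0$ and $|S-s|\geq1$, we have
\begin{equation}\label{eq:kappa}
[S(S+1)-s(s+1)]^2=(S-s)^2(S+s+1)^2\geq\kappa_s|S-s| .
\end{equation}
For $S>s$, this follows from $(2s+2)^2\geq\kappa_s$.
For $S=s-j$ with $1\leq j\leq s$, the function $j(2s+1-j)^2$ is log-concave, and its endpoint values are $4s^2$ and $s(s+1)^2\geq4s^2$.

It follows from Eqs.~\eqref{eq:lip} and \eqref{eq:kappa} that the following coefficients are exact:
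\begin{equation}\label{eq:main}
\boxed{\ \text{(a) }\mu_N>g;\qquad
\text{(b) }\mu_{S^2}>\frac{g}{\kappa_s};\qquad
\text{(c) }\mu_N>g\ \text{ and }\ \mu_{S^2}>\frac{2g}{\kappa_s}.\ }
\end{equation}
In (a) and (b) this is Eq.~\eqref{eq:threshold}.
In (c), the number penalty excludes every wrong sector with $2|S-s|\leq|N-N_0|$.
In the other sectors $|S-s|\geq1$, because $2S\equiv N \pmod 2$, and the spin penalty excludes them.
Since the members of a multiplet are degenerate, any positive coefficient then suffices to select $S_z$.

Thus, for these symmetries, the penalty only has to outweigh the interactions of one site.

\subsection{Analysis of lattice symmetry: Formula for $\mu_\lambda$}\label{subsec:lattice}
Let the sites be qubits, and let each $h_X$ act on at most $k$ of them.
Let $G$ be a nontrivial group of site permutations whose unitaries $U_t$ commute with $\hat H$.
We assume that $G$ has an abelian normal subgroup $T$ of index $m$ that acts freely, that is, no element of $T$ other than the identity $e$ fixes a site.
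In a crystal, $T$ is the translation group and $m$ is the order of the point group.

An irreducible representation $\lambda$ of $G$, with dimension $d$ and character $\chi_\lambda$, has the projector
\begin{equation}\label{eq:proj}
P_\lambda=\frac d{|G|}\sum_{t\in G}\overline{\chi_\lambda(t)}\,U_t .
\end{equation}
We use the projector penalty $\mu_\lambda(1-P_\lambda)$~\cite{Yen}, which is Eq.~\eqref{eq:F1} with $\hat C=P_\lambda$ and $c=1$.
It is exact if $\mu_\lambda>E(\lambda)-E_0$.

To exclude very small systems, we say that condition $(\mathrm M_\ell)$ holds if every $t\neq e$ moves at least $m\ell$ sites.
For $G=T$ this just means $n\geq\ell$.
On an $L\times L$ square lattice, every $t\neq e$ in the space group moves at least $L^2-2L$ sites.

Our result is the following.
\emph{Put $\ell=48+6\lceil\log_2m\rceil$ and $R=m\ell+2$, and assume $(\mathrm M_\ell)$. Then every sector $\lambda$ is nonempty, and}
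\begin{equation}\label{eq:lattice}
\boxed{\ E(\lambda)-E_0\leq2^{14}\,mR^2(R+k)\,g .\ }
\end{equation}
The prefactor of $g$ does not depend on $n$, but it is very large.
We therefore also prove a bound that is much smaller at realistic sizes:
\begin{equation}\label{eq:log}
E(\lambda)-E_0\leq\tfrac53\,m\ell' g\qquad\text{if $(\mathrm M_{\ell'})$ holds for }\ \ell'=\lceil2\log_2|G|\rceil+k+4 .
\end{equation}

The method of Sec.~\ref{subsec:internal} does not apply, because $P_\lambda$ does not commute with the individual terms.
Instead, we show that for \emph{every} unit vector $\psi$ and every $\lambda$, there is a Pauli string $A$ on at most $R$ qubits with
\begin{equation}\label{eq:spread}
\|P_\lambda A\psi\|^2\geq2^{-13}\,\frac{d^2}{|G|}.
\end{equation}
Step 1 deduces Eq.~\eqref{eq:lattice} from Eq.~\eqref{eq:spread}, and Steps 2--5 prove Eq.~\eqref{eq:spread}.

\emph{Step 1: The energy in a momentum sector.}
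This is the usual double-commutator estimate~\cite{Feynman,Horsch}.
Choose a ground state $\psi$ with $U_t\psi=\chi_0(t)\psi$ for $t\in T$.
Let $A$ act on at most $R$ sites, with $\|A\|\leq1$, and put $A_t=U_tAU_t^\dagger$.
For a character $\chi$ of $T$, define
\[
\tilde A=|T|^{-1}\sum_{t\in T}\overline{\chi(t)}\chi_0(t)A_t ,
\]
so that $\tilde A\psi=P_\chi A\psi$.
Taking expectations in $\psi$, we have
\[
\langle[\tilde A^\dagger,[\hat H,\tilde A]]\rangle
=\langle\tilde A^\dagger(\hat H-E_0)\tilde A\rangle+\langle\tilde A(\hat H-E_0)\tilde A^\dagger\rangle ,
\]
and the last term is nonnegative.

For each $t$, the bound $\|[h_X,A_t]\|\leq w_X$ gives $\sum_X\|[h_X,A_t]\|\leq Rg$.
Each commutator $[h_X,A_t]$ acts on at most $R+k$ sites.
Since $T$ acts freely, it overlaps $A_{t'}^\dagger$ for at most $R(R+k)$ values of $t'$.
Therefore
\begin{equation}\label{eq:fsum}
\langle A^\dagger P_\chi(\hat H-E_0)A\rangle\leq\frac{2R^2(R+k)\,g}{|T|}.
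\end{equation}

The restriction of $\lambda$ to $T$ contains at most $d$ characters, and $P_\lambda$ is bounded by the sum of their projectors.
All these projectors commute with $\hat H-E_0\geq0$.
Hence $\langle A^\dagger P_\lambda(\hat H-E_0)A\rangle$ is at most $d$ times the right-hand side of Eq.~\eqref{eq:fsum}.
Dividing by Eq.~\eqref{eq:spread} and using $|G|=m|T|$ gives Eq.~\eqref{eq:lattice}.

\emph{Step 2: Depolarizing a few qubits.}
Under $(\mathrm M_\ell)$, for any positive integer $\ell$, there is a set $B$ of at most $m\ell$ sites of which every $t\neq e$ moves at least $\ell$.
To construct it, pick an unused site.
Its stabilizer meets $T$ trivially, so at most $m-1$ elements $t\neq e$ fix it.
For each of them, pick an unused site that it moves.
Repeat this $\ell$ times.
Condition $(\mathrm M_\ell)$ ensures that a suitable site is always available.

Let $\cD_B(O)=2^{-|B|}I_B\otimes\tr_BO$.
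This is the average of $AOA$ over all Pauli strings $A$ on $B$.
Label the computational basis by $x\in\{\pm1\}^n$, so that $U_t\ket x=\ket{tx}$.
Let $D$ be diagonal with entries $D(x)\geq0$.
Then $\cD_B(U_tD)$ has nonnegative entries.
Its column $x$ sums to $2^{-|B|}\sum_{x'}D(x')$, where $x'$ agrees with $x$ outside $B$ and $tx'$ agrees with $x'$ on $B$.

These conditions leave one free bit for each cycle of $t$ contained in $B$.
If $t$ moves at least $j$ sites of $B$, there are at most $|B|-j/2$ such cycles.
Writing $x'\sim x$ for agreement outside $B$, we obtain
\begin{equation}\label{eq:column}
\sum_y\bra y\cD_B(U_tD)\ket x\leq2^{-j/2}\max_{x'\sim x}D(x').
\end{equation}
This estimate holds for any set $B$.
For $D=I$ it also bounds the row sums, on replacing $t$ by $t^{-1}$, so
\begin{equation}\label{eq:norm}
\|\cD_B(U_t)\|\leq2^{-j/2}.
\end{equation}
Depolarization thus suppresses each term $t\neq e$ of Eq.~\eqref{eq:proj} by a constant factor.
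The number of terms grows with $n$, so we next construct weights $D_t$ whose sum over $t$ is bounded.

\emph{Step 3: Clipping the Fourier peaks.}
Equip $\mathbb R^n$ with the inner product $(v,v')=n^{-1}\sum_iv_iv_i'$ and its norm $|v|$, so that $|x|=1$ for each configuration.
The action of $T$ splits $\mathbb C^n$ into character spaces, each of dimension $n/|T|$.
Group the characters into orbits $K$ under conjugation by $G$ and complex conjugation.
Each orbit has at most $2m$ elements.
This gives an orthogonal decomposition $\mathbb R^n=\bigoplus_KV_K$ into $G$-invariant subspaces with $\dim V_K\leq2mn/|T|$.

Let $u(x)$ be the point nearest to $x$ in the convex set
\[
\{v:\ |v_K|^2\leq64\dim V_K/n\ \text{ for all }K\}.
\]
Explicitly, $u(x)=\sum_K\vartheta_K(x)x_K$, where $\vartheta_K(x)\in[0,1]$ shrinks each component that exceeds its bound and equals $1$ otherwise.
The factors $\vartheta_K$ are constant on $G$-orbits, so $u(tx)=tu(x)$.
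Also $|u(x)|\leq1$.
As a projection onto a convex set, $u$ satisfies $|u(x)-u(x')|\leq|x-x'|$.

Write $u=u(x)$, and let $u_\chi$ be its component in a character space.
For any $v$, Parseval's identity on $T$ gives
\[
\sum_{t\in T}(v,tu)^2=|T|\sum_\chi|(v_\chi,u_\chi)|^2\leq|T|\max_\chi|u_\chi|^2\,|v|^2\leq128\,m\,|v|^2 .
\]
Define $D_t(x)=(u(x),tu(x))^2$.
Applying the last inequality with $v=t_0^{-1}u$ to each coset $t_0T$ gives $\sum_{t\in G}D_t(x)\leq128m^2$.

If $x'\sim x$, then $|x-x'|\leq2\sqrt{|B|/n}$, so $(u,tu)$ changes by at most $4\sqrt{|B|/n}$.
Hence $D_t(x')\leq2D_t(x)+32|B|/n$.
Since $|G|\leq mn$ and $|B|\leq m\ell$,
\begin{equation}\label{eq:sumD}
\sum_{t\in G}\max_{x'\sim x}D_t(x')\leq32m^2(8+\ell).
\end{equation}

\emph{Step 4: Some weight survives the clipping.}
We first bound the size of $\mathcal B=\{x:|u(x)|^2<1/32\}$.
For $x\in\mathcal B$, let $V$ be the sum of the spaces $V_K$ with $\vartheta_K(x)<1$.
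Since $|x|=1$, we have $\dim V<n/64$.
The projection $v$ of $x$ onto $V$ satisfies $|x-v|^2\leq|u(x)|^2<1/32$.
Thus $x$ differs from $\operatorname{sgn}v$ in fewer than $n/32$ places, where we set $\operatorname{sgn}0=1$.

We use $\sum_{j\leq\delta n}\binom nj\leq2^{nh_2(\delta)}$ for $\delta\leq1/2$, where $h_2$ is the binary entropy.
There are at most $2^{nh_2(1/64)}$ choices of $V$, because we select fewer than $n/64$ out of at most $n$ orbits.

For fixed $V$, any $\dim V+1$ coordinates obey a relation $\sum_ib_iv_i=0$ on $V$ with some $b_i<0$.
The pattern $\operatorname{sgn}b$ therefore never occurs on these coordinates.
The Sauer--Shelah lemma~\cite{Sauer} states that a family of strings that omits a pattern on every set of $r+1$ coordinates has at most $\sum_{j\leq r}\binom nj$ members.
So there are at most $2^{nh_2(1/64)}$ choices of $\operatorname{sgn}v$.
With $h_2(1/64)<0.117$ and $h_2(1/32)<0.201$, we find
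\[
|\mathcal B|\leq2^{n[2h_2(1/64)+h_2(1/32)]}\leq2^{0.44n}.
\]

We now apply the uncertainty argument of Donoho and Stark~\cite{DS}.
Let $\Pi^z$ and $\Pi^x$ project onto the outcomes in $\mathcal B$ when all qubits are measured in the $\sigma^z$ and the $\sigma^x$ basis, respectively.
Bounding the operator norm by the Hilbert--Schmidt norm gives $\|\Pi^z\Pi^x\|\leq|\mathcal B|2^{-n/2}\leq1/2$, as $n\geq48$.
Hence $\|\Pi^z+\Pi^x\|\leq1+\|\Pi^z\Pi^x\|\leq3/2$.

In one of the two bases, the state $\rho=\cD_B(\ket\psi\!\bra\psi)$ therefore gives an outcome outside $\mathcal B$ with probability at least $1/4$.
A Hadamard gate on every qubit commutes with $U_t$ and $\cD_B$ and preserves the supports of Pauli strings.
We may thus assume that this basis is $\sigma^z$.
Since $D_e(x)=|u(x)|^4$,
\begin{equation}\label{eq:diag}
\tr(\rho D_e)\geq\tfrac14\cdot32^{-2}=2^{-12}.
\end{equation}

\emph{Step 5: The weight in the target sector.}
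Define $\Gamma=n^{-2}\sum_{i,j}\sigma_i^z\sigma_j^zP_\lambda\sigma_i^z\sigma_j^z$.
Then $\tr(\rho\Gamma)$ is an average of $\|P_\lambda A\psi\|^2$ over Pauli strings on at most $|B|+2\leq R$ qubits.
We compare $\Gamma$ with an operator $\Gamma'$ through their matrix elements,
\[
\bra y\Gamma\ket x=(y,x)^2\bra yP_\lambda\ket x,\qquad
\bra y\Gamma'\ket x=(u(y),u(x))^2\bra yP_\lambda\ket x .
\]
Both operators are block diagonal over the $G$-orbits of configurations.
On one orbit the $\vartheta_K$ are constant, so the two matrices
\[
(y,x)\pm(u(y),u(x))=\sum_K(1\pm\vartheta_K^2)(y_K,x_K)
\]
are positive semidefinite.
Their entrywise product with each other and with $P_\lambda$ is $\Gamma-\Gamma'$.
The Schur product theorem gives
\begin{equation}\label{eq:Gamma}
\Gamma\geq\Gamma'=\frac d{|G|}\sum_{t\in G}\overline{\chi_\lambda(t)}\,U_tD_t .
\end{equation}

Each matrix $\cD_B(U_tD_t)$ has nonnegative entries.
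Their sum $W$ over $t\neq e$ is symmetric, because $(U_tD_t)^{\mathsf T}=U_{t^{-1}}D_{t^{-1}}$.
The norm of $W$ is thus at most its largest column sum.
Equations~\eqref{eq:column} and \eqref{eq:sumD} give
\begin{align*}
\sum_{t\neq e}|\tr(\rho U_tD_t)|
&=\sum_{t\neq e}|\bra\psi\cD_B(U_tD_t)\ket\psi|
\leq\sum_{x,y}|\psi_y|W_{yx}|\psi_x|\\
&\leq32m^2(8+\ell)\,2^{-\ell/2}\leq2^{-13}.
\end{align*}
With $l=\lceil\log_2m\rceil$, the last inequality follows from $56+6l\leq64\cdot2^l$.
Using Eqs.~\eqref{eq:diag} and \eqref{eq:Gamma} and $|\chi_\lambda(t)|\leq d$, we conclude that
\[
\tr(\rho\Gamma)\geq(2^{-12}-2^{-13})\,d^2/|G| .
\]
This proves Eq.~\eqref{eq:spread}, and with it Eq.~\eqref{eq:lattice}.

\emph{The logarithmic bound.}
Construct $B$ as in Step 2 with $\ell'$ in place of $\ell$, and let $\rho=\cD_B(\ket\psi\!\bra\psi)$ for a ground state $\psi$.
Equations~\eqref{eq:proj} and \eqref{eq:norm} give $\tr(\rho P_\lambda)\geq\frac34d^2/|G|$.
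Shift the terms so that $\|h_X\|=w_X/2$.
From $(\hat H-E_0)A\psi=[\hat H,A]\psi$, we have
\[
\tr[\rho U_t(\hat H-E_0)]=\sum_{X\cap B\neq\emptyset}\bra\psi\cD_B(U_th_X)-\cD_B(U_t)h_X\ket\psi .
\]
For $t=e$, this is at most $|B|g$.
For $t\neq e$, write $\cD_B(U_th_X)=\cD_{B\cap X}(\cD_{B\setminus X}(U_t)h_X)$.
Since $t$ moves at least $\ell'-k$ sites of $B\setminus X$, Eq.~\eqref{eq:norm} bounds the modulus of the sum by $2^{-(\ell'-k)/2}|B|g\leq|B|g/(4|G|)$.
Thus $\tr[\rho P_\lambda(\hat H-E_0)]\leq\frac54|B|g\,d^2/|G|$.
Taking the ratio of the two bounds proves Eq.~\eqref{eq:log}.

We have shown that any $\mu_\lambda$ above the right-hand side of Eq.~\eqref{eq:lattice} or Eq.~\eqref{eq:log} is exact, under the corresponding size condition.

\subsection{Analysis of fermions: Momentum at fixed particle number}\label{subsec:fermion}
Consider setting (a) with $n$ fermionic modes and terms on at most $k$ modes.
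Let an abelian group $T$ permute the modes freely, with $U_ta_iU_t^\dagger=a_{ti}$, and leave $\hat H$ and the vacuum invariant.
Put $\phi=(N_0/n)(1-N_0/n)$.
We show that, if $n\phi^2\geq6$, every momentum $\chi$ satisfies
\begin{equation}\label{eq:fermion}
E(N_0,\chi)-E(N_0)\leq\Delta,\qquad \Delta=\frac{64(k+4)\,g}{\phi^2}.
\end{equation}

Let $\psi$ be a lowest state with $N_0$ particles and definite momentum $\chi_0$.
We write momenta additively and put $q=\chi-\chi_0$.
For number-conserving $A$, the proof of Eq.~\eqref{eq:fsum} applies within the sector, with $E(N_0)$ in place of $E_0$.
It remains to bound from below the weights
\[
W_1=n^{-2}\sum_{i,j}\|P_\chi a_j^\dagger a_i\psi\|^2,\qquad
W_2=n^{-4}\sum_{i,i',j,j'}\|P_\chi a_j^\dagger a_{j'}^\dagger a_ia_{i'}\psi\|^2 .
\]
These sums are invariant under a unitary change of modes.
We evaluate them in momentum modes, of which there are $n/|T|$ for each momentum.

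Fix an occupation pattern of these modes.
Let $\nu(\xi)$ be the occupied fraction at momentum $\xi$, and set
\[
f(q)=\mathbb E_\xi\,\nu(\xi)[1-\nu(\xi+q)] .
\]
The function $f$ is nonnegative and even, and its mean is $\phi$.
It is also subadditive, since $a(1-c)\leq a(1-b)+b(1-c)$ for $a,b,c\in[0,1]$.
Hence
\begin{equation}\label{eq:conv}
\mathbb E_{q'}f(q')f(q-q')\geq\mathbb E_{q'}f(q')[f(q')-f(q)]\geq\phi^2-\phi f(q).
\end{equation}

There are $n^2f(q)/|T|$ moves from an occupied to an empty mode that transfer momentum $q$.
The number of ordered pairs of moves with total transfer $q$ is $n^4/|T|$ times the left-hand side of Eq.~\eqref{eq:conv}.
At most $2n^3/|T|$ of these pairs use a mode twice.
Averaging over the occupation patterns of $\psi$, we obtain
\[
|T|\,(W_2+\phi W_1)\geq\phi^2-2/n\geq\tfrac23\phi^2 .
\]
Since $1+\phi\leq5/4$, some number-conserving monomial $A$ on at most four modes has $\|P_\chi A\psi\|^2\geq\phi^2/(2|T|)$.
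Equation~\eqref{eq:fsum} with $R=4$ now gives Eq.~\eqref{eq:fermion}.

Together with Eq.~\eqref{eq:lipa}, this shows that $\mu_N>g+\Delta$ and $\mu_\chi>\Delta$ are exact for the joint sector $(N_0,\chi)$.

\subsection{Analysis of imperfect states and excited states}\label{subsec:ext}
We give two consequences for the particle number.
The first concerns a restricted ansatz or noisy state preparation.
In setting (a) with $\mu_N=2g$, Eq.~\eqref{eq:lipa} implies, sector by sector,
\[
\hat H+\mu_N(\hat N-N_0)^2-E(N_0)\geq P_{N_0}[\hat H-E(N_0)]+g(\hat N-N_0)^2 .
\]
Consider any density matrix whose cost is at most $E(N_0)+\epsilon$, with $\epsilon<g$.
It has the wrong particle number with probability at most $\epsilon/g$.
After postselection on $N_0$, its energy error is at most $\epsilon/(1-\epsilon/g)$.

The second concerns variational quantum deflation (VQD)~\cite{Higgott}, which finds excited states by adding $\beta_i\ket{\psi_i}\!\bra{\psi_i}$ for each state already found.
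Take fermions in setting (a) with $0<N_0<n$, and let $E_j(N_0)$ be the $j$th excited level in the sector, counted with multiplicity.
We claim that
\begin{equation}\label{eq:excited}
E_j(N_0)\leq E(N_0)+4g\qquad(j\leq n/4).
\end{equation}
If $N_0\leq n/2$, apply Eq.~\eqref{eq:rho} to a lowest state with $N_0-1$ particles.
Otherwise start from $N_0+1$ particles.
In both cases $\gamma>n/2$, and $\rho$ has energy at most $E(N_0)+2g$.

A normalized linear combination of creation operators has norm one.
Hence $\sum_i|\bra\varphi a_i^\dagger\ket\psi|^2\leq1$ for any unit vector $\varphi$, and likewise for $a_i$.
This gives $\|\rho\|\leq1/\gamma$.
The lowest $j$ levels thus carry weight at most $j/\gamma\leq1/2$, so $[E_j(N_0)-E(N_0)]/2\leq2g$, as claimed.
Consequently, $\mu_N>5g$ and $\beta_i>4g$ suffice for the first $\lfloor n/4\rfloor$ excited states.

\section{Examples}\label{sec:examples}
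We now show that the constants in Eq.~\eqref{eq:main} are attained and compare them with Eq.~\eqref{eq:KN}.
All values are obtained analytically.

\subsection{Optimality of the coefficients}
In setting (a), take $\hat H=g\hat N$ and $N_0\geq1$.
At $\mu_N=g$, the sectors $N_0-1$ and $N_0$ have the same penalized energy.
For $N_0=0$, take $\hat H=-g\hat N$.
The condition $\mu_N>g$ is therefore optimal for every $n$ and $N_0$.

In setting (b), divide the spins into pairs, leaving one free spin if $n$ is odd.
Give each pair energy $0$ in the singlet and $g$ in the triplet.
Then $E(S)=g\lfloor S\rfloor$.
For $s\geq1$, the sectors $s-1$ and $s$ tie at $\mu_{S^2}=g/(4s^2)$.

For $s=0$, exchange the two energies on one pair.
For $s=1/2$, replace one pair and the free spin by three spins with energy $0$ at spin $3/2$ and $g$ at spin $1/2$.
In both cases $E(s)-E(s+1)=g$, and the two sectors tie at $g/4$ and $g/9$, respectively.
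Thus $g/\kappa_s$ is optimal for every $s$.

In setting (c), assign energy $g$ to each singly occupied orbital.
Then $E(N,S)=2gS$, so $2g/\kappa_s$ is optimal for $s\geq1$.
For lattice symmetry, $\hat H=g\hat N$ on a ring has $E(\chi)-E_0=g$ at every nonzero momentum.
Equation~\eqref{eq:lattice} is therefore optimal up to a factor that depends only on $k$ and $m$.

\subsection{Comparison with the earlier formulas}
Table~\ref{table} lists four cases.
The Hubbard model has hopping $J>0$ and repulsion $U>0$ on a $z$-regular graph with $L$ vertices, and we treat it in setting (a).
Each mode belongs to $z$ hopping terms with $w_X=2J$ and to one interaction term with $w_X=U$.
The Heisenberg model $J\sum_{\langle ij\rangle}\bm S_i\cdot\bm S_j$ on a $z$-regular graph has $g=zJ$.

\begin{table}[h]
\begin{tabular}{llll}
\hline
Model & Target & Ref.~\cite{KN} & Eq.~\eqref{eq:main}\\\hline
Hubbard & any $N_0$ & $\mu^{(\mathrm{rough})}=L(2zJ+3U/2)$ & $2zJ+U$\\
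Heisenberg, $n$ even & $s=0,1$ & $\mu^{(\mathrm{rough})}=3nzJ/16$ & $zJ/4$\\
$g\hat N$ & $N_0\geq1$ & $\mu^{(\mathrm{simple})}=gN_0$ & $g$\\
Spin pairs, $n$ even & $s\geq1$ & $\mu^{(\mathrm{simple})}=gs/4$ & $g/(4s^2)$\\\hline
\end{tabular}
\caption{Values above which the penalty is guaranteed to be exact. The identity term is omitted from the Pauli sums.}
\label{table}
\end{table}

In the first two rows, the gain is proportional to the system size.
The last two rows show that even $\mu^{(\mathrm{simple})}$, evaluated with the exact energies, can be too large by a factor $N_0$ or $s^3$.
For a particular Hamiltonian, additional information can give a smaller coefficient than ours.
This happens when the target is known to lie close to the ground state, and for the dense graph bisection problems of Ref.~\cite{Ramesh}, where the structure of the cut saves a factor of about two.

\section{Conclusion}\label{sec:conclusion}
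We have shown that the penalty coefficients of the constrained VQE can be fixed from the interaction strength at a single site.
For particle number and spin, Eq.~\eqref{eq:main} needs no energy estimate and has small explicit constants.
For lattice symmetries, Eqs.~\eqref{eq:lattice} and \eqref{eq:fermion} show that a size-independent multiple of $g$ also suffices.

These results locate the global minimum of the cost function and do not guarantee that an optimizer reaches it.
The coefficients are independent of the size to the extent that $g$ is.
For molecules, $g$ depends on the orbital basis and may grow with the system.

The constant in Eq.~\eqref{eq:lattice} is too large for practical use, and its optimal value is open.
It would also be useful to treat sectors in which the total spin and a space-group representation are prescribed together.

\end{document}
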